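\documentclass[twocolumn,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Bistability, Tristability, and Self-Pulsing in Feshbach Resonance\\ at Any Cavity Linewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean-field equations of an atom-molecule condensate in a driven ring cavity are analyzed without eliminating the cavity field. With $\delta$ the cavity detuning and $C$ the collective dispersive coupling, we prove that every solution settles to a steady state, for every Feshbach detuning, if and only if $\delta\le0$ or $\delta\ge C/2$. The proof uses an explicit Lyapunov function that is valid at all amplitudes and linewidths. An exact threshold for bistability replaces the known large-$C$ estimate. For $\delta\le0$ there are at most three stable states, and three are possible precisely when the Kerr coefficient is below $-\sqrt2$. For $0<\delta<C/2$ the hysteresis loop is fully stable only between two pump strengths, whose ratio tends to $3\sqrt3/4$ at large $C$. Beyond the second one the atom-rich branch undergoes a Hopf bifurcation inside the loop, and its direction is found in closed form.
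\end{abstract}
\maketitle

\section{Introduction}

Optical bistability \cite{gibbs} became a subject of ultracold physics when it was observed in cavities holding quantum gases and very few photons \cite{gupta,brennecke}. In these systems the gas shifts the cavity resonance, and the light acts back on the gas. The feedback that bends the steady-state curve also arrives with a delay, so it can damp or amplify the motion of the matter. Whether a folded curve describes a working switch is therefore a dynamical question.

We address this question for the model introduced by Ling \cite{ling}. An atomic condensate is coupled to a molecular one by a Feshbach resonance of strength $\alpha$, and the molecules interact dispersively with a ring cavity of damping rate $\kappa$. After eliminating the cavity field adiabatically, Ling showed that collisions alone give bistability when the scaled Kerr coefficient $\chi$ is below $-2\sqrt2$. He also estimated the threshold of cavity-mediated bistability, with an accuracy that improves as the collective coupling $C$ grows. Stability was decided by the slope of the steady-state curve, and he cautioned that this test might fail without the elimination.

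Several related systems have been studied. Collision-induced bistability was found in other atom-molecule gases in Ref.~\cite{jiang}. Cavity-coupled Josephson junctions \cite{zhang} and spin-1 condensates \cite{zhou09,zhou10} were treated with the field eliminated, which leaves a conservative motion in an arctangent potential. For cavity-assisted photoassociation, Ref.~\cite{search} retained the field and located saddle-node and Hopf boundaries by linear analysis. In optomechanics, the linear stability conditions are standard \cite{genes}, a bistable branch is known to be able to lose stability \cite{aldana}, and large oscillations are usually treated by a power balance for sinusoidal motion \cite{marquardt,russo}. Retardation is also known to destabilize condensates in bad cavities \cite{chiacchio,harmon}. These analyses are local, approximate, or numerical. In contrast, we seek statements that hold for all initial conditions and for every value of $\kappa/\alpha$.

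Our main tool is an inequality for a driven cavity whose detuning varies arbitrarily in time but stays on the red side. The strategy of building a storage function for a lagging response comes from control theory \cite{angeli,duhem}; we have not found the function used here in earlier work. It allows us to decide when the system must relax, to count its stable states, and to give thresholds that are both necessary and sufficient. It also changes the picture of Ref.~\cite{ling}: both hysteresis loops shown there for the cavity model turn out to be partly unstable at every finite linewidth.

The model is set up in Sec.~II. After a linear analysis at the start of Sec.~III, we treat global relaxation in Sec.~III\,A, the bistability threshold in Sec.~III\,B, tristability in Sec.~III\,C, and self-pulsing in Sec.~III\,D. Section~IV concludes.

\section{The Basic Equations}

Let $\psi_1$ and $\psi_2$ be the atomic and molecular amplitudes, with $n_i=|\psi_i|^2$ and $n_1+2n_2=1$. Let $b$ be the cavity field in units of its resonant empty-cavity value. We start from the mean-field equations of Ref.~\cite{ling} and eliminate only the far-detuned excited molecular state. This leaves
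\begin{subequations}\label{full}
\begin{align}
i\frac{d\psi_1}{dt}&=\chi_{1j}n_j\psi_1+\alpha\psi_2\psi_1^*,\\
i\frac{d\psi_2}{dt}&=\left(\epsilon_0+\chi_{2j}n_j+\eta N_c|b|^2\right)\psi_2+\frac{\alpha}{2}\psi_1^2,\\
\frac{db}{dt}&=\kappa-\left[\kappa-i(\Delta_c-\eta N_an_2)\right]b,
\end{align}
\end{subequations}
where $j$ is summed over $1,2$. Here $\epsilon_0$ is the bare Feshbach detuning, $\chi_{ij}=\chi_{ji}$ are the collision strengths, and $\Delta_c$ is the pump-cavity detuning. Further, $\eta>0$ is the light shift per photon, $N_a$ the atom number, and $N_c$ the photon number of the resonant empty cavity. The adiabatic model is obtained by setting $db/dt=0$.

We take $\alpha>0$, denote $d/d\tau$ with $\tau=\alpha t$ by a dot, and use the parameters
\begin{gather*}
\epsilon=\frac{\epsilon_0+\chi_{12}-2\chi_{11}}{\alpha},\quad
\chi=\frac{\chi_{22}+4\chi_{11}-4\chi_{12}}{\alpha},\\
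\delta=\frac{\Delta_c}{\kappa},\quad C=\frac{\eta N_a}{\kappa},\quad
B=\frac{\eta^2N_cN_a}{2\kappa\alpha},\quad k=\frac{\kappa}{\alpha}.
\end{gather*}
The constants $B$, $C$, and $k$ are arbitrary positive numbers, and $P=2B/C=\eta N_c/\alpha$ is the peak light shift. We write $n=n_2$ and
\begin{equation}
y=Cn-\delta,\quad I=|b|^2,\quad E=\epsilon+\chi n+PI .
\end{equation}
The pump is red of the shifted cavity resonance when $y>0$, and blue when $y<0$.

The overall matter phase drops out if we use $X+iY=\psi_2^*\psi_1^2$. Then $X^2+Y^2=s^2$ with $s(n)=(1-2n)\sqrt n$, and Eqs.~(\ref{full}) become
\begin{subequations}\label{model}
\begin{align}
\dot n&=Y,\qquad \dot X=-EY,\\
\dot Y&=EX+\tfrac12(1-2n)(1-6n),\\
\dot b&=k\left[1-(1+iy)b\right].\label{cav}
\end{align}
\end{subequations}
All solutions are bounded for $\tau\geq0$, because $0\le n\le1/2$ and $d|b|/d\tau\le k(1-|b|)$. The latter inequality also gives $\limsup|b|\le1$.

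For $0<n<1/2$ we may put $X+iY=se^{-i\theta}$, so that
\begin{equation}\label{polar}
\dot n=-s\sin\theta,\qquad \dot\theta=-E-q\cos\theta,
\end{equation}
where $q=s'=(1-6n)/(2\sqrt n)$. (The overall sign of $\dot\theta$ and the sign of $\chi_{12}$ in $\epsilon$ differ from those printed in Ref.~\cite{ling}. Its steady-state formulas are unaffected.) The matter energy obeys
\begin{equation}\label{H}
H=\epsilon n+\tfrac12\chi n^2+X,\qquad \dot H=-\frac PC I\dot y .
\end{equation}

\section{Discussions}

In a steady state the field is $b_s(y)=1/(1+iy)$, and the light shift is $f(n)=P/(1+y^2)$. The pure molecular state $n=1/2$ is always stationary, while $n=0$ never is. Mixed states have $\sigma\equiv\cos\theta=\pm1$ and satisfy
\begin{equation}\label{steady}
\epsilon=\epsilon_\sigma(n)\equiv-\chi n-\sigma q(n)-f(n).
\end{equation}
This is a nontrivial algebraic equation, so the steady states are finite in number. The branch $\sigma=-1$, or $\theta=\pi$, is the one studied in Ref.~\cite{ling}. For later use we define $g=\chi n-q$, for which
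\begin{equation}
g'=\chi-h,\quad h(n)\equiv q'=-\tfrac32n^{-1/2}-\tfrac14n^{-3/2}.
\end{equation}
The function $g'$ decreases from $+\infty$ to $\chi+2\sqrt2$ on $(0,1/2]$.

Throughout, ``stable'' means asymptotically stable. We use three standard results.

(i) The limit set of a bounded solution is connected and invariant. A continuous function that does not increase along the solution is constant on that set \cite{lasalle}.

(ii) If a steady state has an eigenvalue with positive real part, the solutions converging to it form a set of measure zero. This follows from the center-stable manifold theorem \cite{shub}.

(iii) Suppose that, in an analytic system, a simple pair $\pm i\omega$ crosses the imaginary axis with nonzero speed at $\epsilon=\epsilon_H$, and that the other eigenvalues have negative real parts. Then a family of periodic orbits, analytic in its amplitude $A$, exists at $\epsilon=\epsilon_H+\mu_2A^2+O(A^4)$. If $\mu_2\ne0$, the small orbits are stable exactly when they lie on the side where the steady state is unstable \cite{hassard}.

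Consider first a perturbation $\propto e^{\lambda\tau}$ of a mixed state. Equation (\ref{cav}) relates the changes $n^{(1)}$ and $I^{(1)}$ of $n$ and $I$ by
\[
I^{(1)}=-\frac{2k^2Cy\,n^{(1)}}{(1+y^2)[(\lambda+k)^2+k^2y^2]} .
\]
Inserting this in the linearization of Eqs.~(\ref{polar}) gives
\begin{gather}
(\lambda^2+\omega^2)\left[(\lambda+k)^2+k^2y^2\right]=\Gamma,\label{char}\\
\omega^2=-\sigma s(\chi+\sigma h),\qquad \Gamma=-\frac{4\sigma Bk^2sy}{1+y^2}.\nonumber
\end{gather}
The four Hurwitz quantities of this quartic are $2k$, $2k^3(1+y^2)$, $4k^2\Gamma$, and the constant term $\sigma sk^2(1+y^2)\epsilon_\sigma'$. All eigenvalues therefore have negative real parts if and only if
\begin{equation}\label{linear}
\sigma y<0\quad\text{and}\quad\sigma\epsilon_\sigma'(n)>0 .
\end{equation}
If either inequality is strictly reversed, some eigenvalue has a positive real part. This is the usual optomechanical criterion \cite{genes} in the absence of mechanical damping. Its second half is the slope test. Its first half is invisible in the adiabatic model, although it applies for every finite $k$.

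Near the pure molecular state, the amplitude $\psi=\psi_1\exp(-\frac i2\arg\psi_2)$ is a smooth coordinate, up to its sign. To first order it obeys $i\dot\psi=-E_m\psi/2+\psi^*/\sqrt2$, with $E_m=\epsilon+\chi/2+f(1/2)$. Hence $\lambda^2=(2-E_m^2)/4$, and this state has a positive eigenvalue for
\begin{equation}\label{saddle}
\epsilon_-(1/2)<\epsilon<\epsilon_+(1/2).
\end{equation}
Outside this interval the linear analysis is inconclusive.

\subsection{Relaxation to Steady States}

Write $b=u+iv=re^{i\varphi}$ with $-\pi<\varphi\le\pi$. Equation (\ref{cav}) reads
\begin{equation}\label{uv}
\dot u=k(1-u+yv),\qquad \dot v=-k(v+yu).
\end{equation}
It implies $\dot I=2k(u-I)=2kr(\cos\varphi-r)$ and $I\dot\varphi=-k(yI+v)$, and therefore
\begin{equation}\label{identity}
y\dot I+2\dot v=2I\dot\varphi .
\end{equation}
With $a(r)=\arccos(\min\{r,1\})$, we introduce the locally Lipschitz function
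\begin{equation}\label{S}
S(b,y)=yr^2+2v+2r^2|\varphi|-4\int_0^r r'a(r')\,dr' .
\end{equation}
By Eq.~(\ref{identity}), for almost every $\tau$,
\begin{equation}\label{Sdot}
\dot S=I\dot y+2I\left(\dot\varphi+\frac{d|\varphi|}{d\tau}\right)+2\left(|\varphi|-a\right)\dot I .
\end{equation}

Suppose that $y\geq0$. The second term on the right vanishes when $v<0$, and equals $-4k(yI+v)\le0$ when $v>0$. At almost every time with $v=0$ we also have $\dot v=0$, so the term vanishes there too. The times with $b=0$ are isolated and can be ignored.

The third term equals $4kr(|\varphi|-a)(\cos\varphi-r)$. For $r>1$ it is nonpositive because $a=0$. For $r\le1$ we have $r=\cos a$. On $[0,\pi]$ the cosine decreases with slope at most one in magnitude, so the term is at most $-4kr(\cos\varphi-r)^2\le-\dot I^2/k$.

We have thus shown that, \emph{for any differentiable waveform $y(\tau)\ge0$,}
\begin{equation}\label{passive}
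\dot S\le I\dot y,\qquad \dot S\le I\dot y-\dot I^2/k\quad\text{if }|b|\le1 .
\end{equation}
Together with Eq.~(\ref{H}), this says that a cavity which stays red detuned can never do positive work over a cycle.

We also need to know when the loss vanishes. Suppose that $I$ is constant on a time interval. Then $u=I$ and $v^2=I-I^2$ are constant, and hence so is $b$. The first of Eqs.~(\ref{uv}) excludes $b=0$, and the second gives $y=-v/u$. Thus $n$ is constant, $Y=0$, and $\dot X=0$. \emph{Constant intensity implies a steady state.}

On $b=b_s(y)$ with $y\geq0$ we have $|\varphi|=a=\arctan y$. Differentiating Eq.~(\ref{S}) along this curve gives $dS/dy=1/(1+y^2)$, so $S(b_s,y)=\arctan y-\pi/2$. We therefore set
\begin{gather}
Q=S-\arctan y+\frac\pi2,\quad W=H+\frac PC\arctan y,\nonumber\\
V=W+\frac PCQ .\label{V}
\end{gather}
If $y$ is held fixed, $b$ relaxes to $b_s$ while $S$ does not increase. Hence $Q\ge0$. For $y>0$ the field eventually has $|b|<1$, so Eq.~(\ref{passive}) shows that $Q=0$ only at $b=b_s$. Equations (\ref{H}) and (\ref{passive}) now give, for $y\ge0$,
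\begin{equation}\label{Vdot}
\dot V\le0,\qquad \dot V\le-\frac{P}{Ck}\dot I^2\quad\text{if }|b|\le1 .
\end{equation}

Let $\delta\le0$, so that $y\ge0$ always. The limit set of any solution lies in $|b|\le1$, and by (i) $V$ is constant on it. Then $I$ is constant along each orbit in the limit set, so the set consists of steady states. Being connected and finite, it is a single point. For $\delta\ge C/2$ we have $y\le0$ always. The pair $(b^*,-y)$ also obeys Eq.~(\ref{cav}), and the same argument applies to $-H+(P/C)S(b^*,-y)$.

Now let $0<\delta<C/2$, so that $y=0$ at the interior point $n_0=\delta/C$. The two values of $\omega^2$ at $n_0$ add up to $-2sh>0$, so at least one branch has $\omega^2>0$. On that branch the roots of Eq.~(\ref{char}) at $n_0$ are $\pm i\omega$, $-k$, $-k$. Nearby, the complex pair has
\begin{equation}\label{cross}
\operatorname{Re}\lambda=\frac{4\sigma Bk^3s\,y}{(k^2+\omega^2)^2}+O(y^2).
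\end{equation}
Since $\epsilon_\sigma'(n_0)=\sigma\omega^2/s\ne0$, the pair crosses the axis with nonzero speed as $\epsilon$ varies. By (iii), periodic orbits exist. This completes the proof of our first result.

\emph{For any $k,B,C>0$ and any $\chi$, all solutions of Eqs.~(\ref{model}) converge to steady states for all $\epsilon$ if and only if}
\begin{equation}\label{dichotomy}
\delta\le0\quad\text{or}\quad\delta\ge C/2 .
\end{equation}

The function $V$ also identifies the stable states. Since $X\ge-s$ and $Q\geq0$, we have $V\ge U(n)$, where
\begin{equation}\label{U}
U=\epsilon n+\tfrac12\chi n^2-s+\frac PC\arctan y,\quad U'=\epsilon-\epsilon_-(n).
\end{equation}
For $y>0$, equality holds only at $X=-s$ and $b=b_s$. Local minima of $U$ are strict, and each one with $y>0$ gives a strict local minimum of $V$. The argument above, applied to a small sublevel set, shows that this state is stable. Conversely, a stable state with $y>0$ must be a local minimum of $V$, because $V$ cannot increase along the nearby solutions that approach it. Thus \emph{the stable states with $y>0$ are exactly the local minima of $U$, with $X=-s$.} The end point $n=1/2$ is included, so the pure molecular state is stable for $\epsilon<\epsilon_-(1/2)$ whenever $\delta<C/2$.

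It remains to treat that state for $\delta<C/2$ and $\epsilon>\epsilon_+(1/2)$, where $E_m>\sqrt2$. We claim that it attracts only solutions with $\psi_1\equiv0$. Suppose that a solution with $x\equiv1/2-n>0$ converges to it. Let $W_m$ be the limiting value of $W$, and put $w=W_m-W$ and $\beta=b-b_s(y)$. We have $w=E_mx-X+O(x^2)$ and $|X|,|Y|\le\sqrt2\,x$. At late times $w$ is therefore positive, and $|\dot n|\le cw$ for some constant $c$. From $\dot w=(PI-f)\dot n$ and Eq.~(\ref{cav}), after enlarging $c$,
\[
|\dot w|\le c|\beta|w,\qquad \frac{d|\beta|^2}{d\tau}\le-2k|\beta|^2+c|\beta|w .
\]
The ratio $\Lambda=|\beta|^2/w$ then obeys $\dot\Lambda\le(c|\beta|-2k)\Lambda+c|\beta|$. Since $\beta\to0$, also $\Lambda\to0$. The function $Q$ is smooth near its minimum when $y>0$, so $Q=O(|\beta|^2)=o(w)$. Hence $V<W_m$ at late times. This is impossible, because $V$ decreases to $W_m$, and the claim follows.

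For $\delta\le0$, every steady state has $y>0$. Exclude the finitely many values of $\epsilon$ that equal $\epsilon_\pm(1/2)$ or a critical value of $\epsilon_-$. Each steady state that is not a minimum of $U$ is then covered by Eq.~(\ref{linear}), by Eq.~(\ref{saddle}), or by the claim. By (ii), \emph{almost every solution converges to a local minimum of $U$.} For $\delta\le0$, counting these minima therefore gives the complete list of attractors.

\subsection{Cavity-Mediated Bistability}

From here on we take $\delta<C/2$ and extend the definition of $n_0$ to $n_0=\max\{0,\delta/C\}$. We count the minima of $U$ on $\mathcal J=(n_0,1/2]$. As in Ref.~\cite{ling}, this count refers to the $\theta=\pi$ branch and the pure molecular state. For $\delta>0$ there may also be stable $\theta=0$ states with $y<0$, which we do not include.

On $\mathcal J$ the slope can be written as
\begin{gather}
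\epsilon_-'(n)=\frac{4y}{(1+y^2)^2}\left[B-R(n)\right],\label{slope}\\
R(n)=\left[\chi-h(n)\right]\frac{(1+y^2)^2}{4y}.\nonumber
\end{gather}
We assume that $g'>0$ near $n_0$, which is automatic if $\delta\le0$ or $\chi>-2\sqrt2$. (Otherwise $U$ is concave on $\mathcal J$ and has at most one minimum.) Then $R\to+\infty$ as $n\to n_0$.

If $B\le\min_{\mathcal J}R$, then $U$ is strictly convex and has at most one minimum. If $B>\min_{\mathcal J}R$, then $\epsilon_-$ falls to a first local minimum at some $n_a<1/2$ and rises after it. Choose $\epsilon$ slightly above $\epsilon_-(n_a)$. Then $U$ has a minimum just below $n_a$. Moreover $U'(\tilde n)<0$ at some $\tilde n>n_a$, so there is a second minimum in $(\tilde n,1/2]$. Hence \emph{two stable states coexist for some $\epsilon$ if and only if}
\begin{equation}\label{Bc}
B>B_c\equiv\min_{n\in\mathcal J}R(n),
\end{equation}
\emph{whatever the cavity linewidth.}

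To locate this minimum, we work on the interval where $g'>0$; beyond it, $R\le0<B$. On this interval $(\ln R)'=C/M(y)-1/L(n)$, where
\begin{gather}
L(n)=-\frac{g'}{g''}=\frac{2n(1+6n+4\chi n^{3/2})}{3(1+2n)},\\
M(y)=\frac{y(1+y^2)}{3y^2-1}.
\end{gather}
Thus $R$ decreases for $y\le1/\sqrt3$. For larger $y$, the derivative $R'$ has the sign of $D=L-M/C$. At the left end of this range $D$ is negative, since there either $M\to+\infty$ or $L\to0$. Differentiation gives
\begin{equation}\label{Dprime}
D'=\underbrace{\ell(n)\left[\chi+t(n)\right]}_{L'-1/3}+\underbrace{\frac{4(3y^2+1)}{3(3y^2-1)^2}}_{1/3-M'},
\end{equation}
where
\[
\ell=\frac{4n^{3/2}(5+6n)}{3(1+2n)^2},\quad
t=\frac{n^{-3/2}+20(n^{-1/2}+n^{1/2})}{4(5+6n)} .
\]
On $(0,1/2]$ the numerator of $t$ decreases and its denominator increases, so $t$ falls from $+\infty$ to $t(1/2)=\sqrt2$. The function $\ell$ is positive and increasing, because $d\ln\ell/d\ln n>3/2-4n/(1+2n)>0$. The last term of Eq.~(\ref{Dprime}) is positive, and it decreases from $+\infty$ to $0$ as $y$ runs over $(1/\sqrt3,\infty)$.

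It follows that $D'>0$ as long as $t\ge-\chi$, and that $D'$ is strictly decreasing afterwards. Consequently $D$ has at most two zeros, and at most one if $\chi\ge-\sqrt2$. So $R$ first decreases, may then increase, and can decrease again only if $\chi<-\sqrt2$.

For $\chi\geq-\sqrt2$, the threshold is therefore $B_c=R(n_c)$. Here $n_c$ is the unique root of $D$ in $\mathcal J$ with $y>1/\sqrt3$, or $n_c=1/2$ if there is no such root. When the root exists, the threshold surface has the closed parametric form
\begin{gather}
C=\frac{M(y)}{L(n)},\qquad \delta=Cn-y,\nonumber\\
B_c=\left[\chi-h(n)\right]\frac{(1+y^2)^2}{4y}.\label{cusp}
\end{gather}
As $C\to\infty$ at fixed $n$, we have $y\to1/\sqrt3$, and we recover the estimate of Ref.~\cite{ling},
\[
B_{th}(n)=\frac{4[\chi-h(n)]}{3\sqrt3},\qquad \delta_{th}(n)=Cn-\frac1{\sqrt3}.
\]
At finite $C$, with $\delta=\delta_{th}(n)$ and $n<1/2$, this estimate is strictly above $B_c$, because $R$ is still decreasing at $y=1/\sqrt3$.

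For $\chi\geq-\sqrt2$ and $\delta\le0$, the shape of $R$ also fixes the type of the coexisting states. Two mixed states coexist for some $\epsilon$ exactly when $\epsilon_-$ has a second decreasing section, that is, when
\begin{equation}
B_c<B<R(1/2).
\end{equation}
For larger $B$, one of the two states is always purely molecular.

As an application, we ask how much light is needed for bistability in the relaxing regime $\delta\le0$, with $\chi>-2\sqrt2$. There $y\ge Cn$, and so
\[
\frac{2R}{C}\ge2ng'(n)\,\frac{(1+y^2)^2}{4y^2}\ge2ng'(n),
\]
with equality at $\delta=0$ and $C=1/n$. The smallest threshold of $P=2B/C$ over all such cavities is thus
\begin{equation}
P_{\min}=\min_{0<n\le1/2}\left(2\chi n+3\sqrt n+\frac1{2\sqrt n}\right).
\end{equation}
For $\chi=0$, the requirement is $\eta N_c>\sqrt6\,\alpha$, and the optimum is reached at $C=6$, $\delta=0$.

\subsection{Collision-Assisted Tristability}

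By the shape of $R$, the slope $\epsilon_-'$ changes sign at most three times on $\mathcal J$, and it starts out negative. An interior minimum of $U$ is a point where $\epsilon_-$ passes downward through $\epsilon$, so each decreasing section holds at most one. The end point $n=1/2$ can add one more. It cannot, however, coexist with an interior minimum on a decreasing section that extends to $n=1/2$. Hence there are at most three minima. Three require all three sign changes, and therefore $\chi<-\sqrt2$.

To show that this condition is sufficient, fix $\chi<-\sqrt2$ and let $\bar n<1/2$ solve $t(\bar n)=-\chi$. Since $L(0)=0$ and $L'>1/3$ on $(0,\bar n)$, we have $L(\bar n)>\bar n/3$. Choose $n_*$ slightly above $\bar n$, so that $L(n_*)>0$ and $L'(n_*)$ is slightly below $1/3$. There is then a unique $y_*>1/\sqrt3$ with $M'(y_*)=L'(n_*)$, and $y_*\to\infty$ as $n_*\to\bar n$. Set
\[
C=\frac{M(y_*)}{L(n_*)},\quad \delta=Cn_*-y_*,\quad B=R(n_*)>0 .
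\]
Because $M(y)/y\to1/3$, the ratio $\delta/y_*$ tends to $\bar n/[3L(\bar n)]-1<0$. We may therefore assume $\delta<0$.

By construction $D(n_*)=D'(n_*)=0$, so $n_*$ is the unique maximum of $D$. Thus $R<B$ for all $n>n_*$, and Eq.~(\ref{slope}) gives $\epsilon_-(1/2)>\epsilon_-(n_*)$.

Now increase $C$ slightly, adjusting $\delta$ so that $y$ at $n_*$ remains $y_*$. The inequalities $\delta<0$ and $\epsilon_-(1/2)>\epsilon_-(n_*)$ persist, and $R(n_*)=B$ still holds. But now $D(n_*)>0$, so $\epsilon_-$ has a strict local maximum at $n_*$. For $\epsilon$ slightly below this maximum, $U'$ takes the signs $-,+,-,+,-$ in succession between $n=0$ and $n=1/2$. This gives two interior minima and one at the end point.

We conclude that \emph{$U$ has at most three minima on $\mathcal J$, and that three stable states occur for suitable $B$, $C$, $\epsilon$, and $\delta\leq0$ if and only if}
\begin{equation}\label{tri}
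\chi<-\sqrt2 .
\end{equation}
Two of them are mixed and the third is purely molecular. The threshold is exactly half of the value $-2\sqrt2$ needed for bistability without a cavity. Collisions that are too weak to produce a second state on their own can thus produce a third when the cavity is present. The construction unfolds a swallowtail point, which also organizes the tristability found for a moving condensate in a cavity \cite{venkatesh}.

\subsection{Self-Pulsing}

We finally consider $0<\delta<C/2$, and first let $\chi\ge-\sqrt2$ and $B>B_c$. The static hysteresis loop extends from $\epsilon_-(n_a)$ up to the maximum of $\epsilon_-$ on $[n_a,1/2]$. By Eq.~(\ref{linear}), its atom-rich branch $n<n_a$ is stable for $\epsilon<\epsilon_H\equiv\epsilon_-(n_0)$ and unstable for $\epsilon>\epsilon_H$. This branch is therefore stable throughout the interior of the loop exactly when $\epsilon_-(n)\le\epsilon_H$ on all of $\mathcal J$. Since
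\[
\epsilon_-(n)-\epsilon_H=\frac{Py^2}{1+y^2}-\left[g(n)-g(n_0)\right],
\]
\emph{a fully stable loop exists if and only if}
\begin{equation}\label{BH}
B_c<B\le B_H\equiv\min_{n\in\mathcal J}\frac{C(1+y^2)}{2y^2}\left[g(n)-g(n_0)\right].
\end{equation}
This window is never empty, because $\epsilon_-$ is strictly decreasing at $B=B_c$.

Let $C\to\infty$ at fixed $n_0$. Since $g'\ge\chi+2\sqrt2>0$, the minima in Eqs.~(\ref{Bc}) and (\ref{BH}) are confined to a compact range of $y>0$. On that range $g'(n)\to g'(n_0)$ uniformly. The minima of $(1+y^2)^2/4y$ and $(1+y^2)/2y$ are $4/(3\sqrt3)$ and $1$, so
\begin{equation}
B_H\to g'(n_0),\qquad \frac{B_H}{B_c}\to\frac{3\sqrt3}{4}\approx1.30 .
\end{equation}
At finite $C$, the concavity of $g$ and the choice $y=1$ give $B_H\le g'(n_0)$ whenever $n_0+1/C\le1/2$.

The example in Ref.~\cite{ling} has $C=20$, $\chi=0$, and $\delta=3.42$, so $n_0=0.171$ and $B_H<7.2$. Its two loops, at $B=9.46$ and $B=18.9$, both lie above this limit.

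To see what replaces the unstable state, we compute $\mu_2$ in (iii). Only $g'(n_0)>0$ is needed. Put $n=n_0+\xi$, $\theta=\pi-\zeta$, $I=1+J$, and $\epsilon=\epsilon_H+\mu$. On a periodic orbit of amplitude $A$, the quantities $\xi$, $\zeta$, $\varphi$ are $O(A)$, while $J$ and $\mu$ are $O(A^2)$. With all coefficients evaluated at $n_0$,
\begin{align*}
\dot\xi&=-s\zeta-q\xi\zeta+O(A^3),\\
\dot\zeta&=\mu+g'\xi+\tfrac12g''\xi^2+\tfrac12q\zeta^2+PJ+O(A^3),\\
\dot\varphi&=-k(\varphi+C\xi)+O(A^3),\\
\dot J&=-k(J+\varphi^2)+O(A^4).
\end{align*}
Let a subscript $j$ denote the $j$th Fourier coefficient, and choose $\xi_1=A$ real. To leading order the frequency is $\omega=\sqrt{sg'}$, and
\[
\zeta_1=-\frac{i\omega A}{s},\quad \varphi_j=-\frac{kC\xi_j}{k+ij\omega},\quad J_j=-\frac{k(\varphi^2)_j}{k+ij\omega}.
\]
The mean of the $\zeta$ equation, and the second harmonics of the $\xi$ and $\zeta$ equations, give at order $A^2$
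\begin{align}
\mu&=-g'\xi_0-\left(g''+\frac{qg'}{s}\right)A^2+2P|\varphi_1|^2,\label{mean}\\
3g'\xi_2&=\left(\frac{g''}{2}+\frac{3qg'}{2s}\right)A^2-\frac{Pk\varphi_1^2}{k+2i\omega}.\label{second}
\end{align}

A third relation follows from the periodicity of $H$. Equations (\ref{H}) and (\ref{identity}) show that the average of $J\dot\varphi$ vanishes exactly. At order $A^4$ this average is
\[
4k\omega^2\left[\frac{\varphi_0|\varphi_1|^2}{k^2+\omega^2}+\operatorname{Re}\frac{3\varphi_2\varphi_1^{*2}}{(k+i\omega)(k-2i\omega)}\right],
\]
so that
\begin{equation}\label{balance}
\xi_0=-\frac{3k\operatorname{Re}[(k+i\omega)\xi_2]}{k^2+4\omega^2}.
\end{equation}
Combining Eqs.~(\ref{mean})--(\ref{balance}) and writing $\rho=k^2/(k^2+4\omega^2)\in(0,1)$, we obtain
\begin{align}
\mu_2={}&-g''\left(1-\frac\rho2\right)-\frac{qg'}{s}\left(1-\frac{3\rho}2\right)\nonumber\\
&+4BC\,\frac{\rho(1+\rho)(4-3\rho)}{1+3\rho}.\label{mu2}
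\end{align}
The steady state is unstable for $\mu>0$. Hence \emph{a stable limit cycle emerges from the atom-rich branch if $\mu_2>0$, and the bifurcation is subcritical if $\mu_2<0$.}

The last term of Eq.~(\ref{mu2}) is positive, and it dominates at large $C$ when $B$, $n_0$, $\chi$, and $k$ are fixed. For $\chi=0$, the first two terms add up to
\[
\frac{1+12n_0^2(1-2\rho)}{4n_0^{5/2}(1-2n_0)},
\]
which is positive whenever $n_0\le1/\sqrt{12}$. In the example above, the bifurcation is therefore supercritical at every linewidth. Just beyond $\epsilon_H$, the system is bistable between a self-pulsing atom-rich state and a stationary molecule-rich one.

At large Feshbach detuning, oscillation is unavoidable. For any $\chi$ and any $0<\delta<C/2$, suppose that
\begin{equation}\label{large}
\epsilon\ge\frac{|\chi|}2+\max\left\{\sqrt2,\ \frac1{2\sqrt{n_0}}\right\}.
\end{equation}
Equation (\ref{steady}) gives $\epsilon_+<|\chi|/2+\sqrt2$ everywhere, and $\epsilon_-<|\chi|/2+1/(2\sqrt{n_0})$ for $n\ge n_0$. Every mixed state then has $\sigma=-1$ and $y<0$, and is linearly unstable. The pure molecular state attracts only solutions with $\psi_1\equiv0$, as shown in Sec.~III\,A. By (ii), \emph{almost no solution converges to a steady state.} In the example, this holds for all $\epsilon\ge\sqrt2$.

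These effects are slow in a bad cavity. For large $k$, Eq.~(\ref{cross}) gives rates proportional to $\alpha^2/\kappa$, which is about $12\ \mathrm{s}^{-1}$ for the sodium parameters of Ref.~\cite{ling}. The adiabatic model thus remains useful for short sweeps. The difference matters when a state is to be stored, or when $\kappa$ is comparable to $\alpha$.

\section{Conclusion}

We have extended the theory of bistability in a cavity-coupled Feshbach resonance to arbitrary cavity linewidth, and have replaced its threshold estimate by the exact condition (\ref{Bc}). Equation (\ref{dichotomy}) gives the cavity detunings for which the system always relaxes. For $\delta\le0$, almost every solution ends in one of at most three stable states, apart from finitely many values of the Feshbach detuning, and Eq.~(\ref{tri}) is the sharp condition for the third state to be possible. For $0<\delta<C/2$, the hysteresis loop is fully stable only in the window (\ref{BH}), and Eq.~(\ref{mu2}) determines how self-pulsing sets in. A switch is therefore best operated with the pump on the red side of the empty cavity, where no pump strength can cause sustained oscillation.

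These results hold within the mean-field, single-mode model without molecular loss. We have not classified the large-amplitude attractors for $0<\delta<C/2$.

\end{document}
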